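# Lyapunov Exponents Across the Photon Shell: A Sharp Null-Energy Bound without Separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov exponent $\gamma$ of a bound photon orbit sets the dimming between successive photon subrings, which makes it a candidate observable for testing general relativity. Exact results for $\gamma$ have so far required an equatorial orbit or separable geodesic equations. We remove both restrictions. For inclined orbits in circular, stationary, axisymmetric spacetimes, we derive an exact variational formula for $\gamma$ and a sharp, nonperturbative upper bound. With equatorial symmetry, the bound gives $\gamma\le\pi$ whenever the null energy condition holds and the azimuthal advance per half-orbit does not increase with the impact parameter. A weaker side condition suffices, and it holds for Kerr at every spin. Some side condition is necessary, because a tidally distorted vacuum black hole can have $\gamma>\pi$. Finally, we express the light-ring exponents of scalar Gauss-Bonnet and dynamical Chern-Simons black holes through the scalar field alone, at any spin, and find their prograde extremal limits in closed form.

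## I. Introduction

Light that grazes the bound photon orbits of a black hole reaches a distant observer as a nested sequence of subrings, which space-based interferometers aim to resolve. Each additional half-orbit dims the image by $e^{-\gamma}$, rotates it by an angle $\delta$, and delays it by a time $\tau$ [1–3]. These three numbers are fixed by the geometry. They vary around the ring with the impact parameter $\ell$ of the bound orbit.

All three are known for Kerr and for many other metrics whose geodesic equations separate [4,5]. Rotating black holes in scalar Gauss-Bonnet (sGB) and dynamical Chern-Simons (dCS) gravity are not of this type. Deich, Yunes and Gammie [6] obtained $\gamma$ without separability on the equatorial light rings, and evaluated it numerically in both theories from metrics expanded in spin. However, those orbits control only two points of the ring, and only for an edge-on observer. For inclined orbits of nonseparable metrics, the available tools are numerical Poincaré maps [7] and perturbative calculations around Schwarzschild [8,9].

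A second line of work ties $\gamma$ to the matter content. In spherical symmetry, the null energy condition (NEC) implies $\gamma\le\pi$ [10,11]. On an equatorial light ring, the same bound follows from an identity between the epicyclic frequencies and the Ricci tensor [12–14]. Closest to the present work, Salehi and Broderick [15] expressed $\gamma$ through the tidal curvature for polar orbits of separable metrics. They left nonpolar orbits and nonintegrable spacetimes open. We know of no energy-condition bound for inclined orbits of a general rotating black hole.

In this paper we give an exact formula for $\gamma$ on such orbits and prove a bound. With equatorial symmetry, the bound reads

$$
\gamma^2+T\int_0^T R_{\mu\nu}k^\mu k^\nu\,ds\;\le\;\pi^2+B\,\frac{d\delta}{d\ell}. \tag{1}
$$

Here $k$ is the tangent to the ray, $T$ is the affine length of a half-orbit, and $B>0$ is an explicit factor. No small parameter is involved. The known spherical and equatorial relations are cases of equality.

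Section II reduces geodesic deviation to a scalar equation. Section III derives the formula and the bound, including a version without equatorial symmetry. Section IV treats Kerr and a vacuum example with $\gamma>\pi$. Section V turns to sGB and dCS gravity, and Sec. VI concludes. Appendix A contains the extremal limit. We set $G=c=1$. Dots denote $d/ds$, and primes denote $d/d\ell$.

## II. Bound Photon Orbits without a Carter Constant

In this section, we define the orbits and derive the equation that governs their neighbors. No field equation is assumed.

### A. The photon shell

Consider a smooth circular metric

$$
g=g_{tt}\,dt^2+2g_{t\phi}\,dt\,d\phi+g_{\phi\phi}\,d\phi^2+h_{ij}\,dx^idx^j ,
$$

whose components depend on the meridional coordinates $x=(r,\theta)$. We work where $D=g_{t\phi}^2-g_{tt}g_{\phi\phi}>0$. Normalize a null geodesic by $k_t=-1$, and write $k_\phi=\ell$. The Killing vector

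$$
K=\partial_\phi+\ell\,\partial_t
$$

is then orthogonal to $k$. The meridional motion has Hamiltonian $H=\frac12h^{ij}k_ik_j+V=0$, with $V=-g(K,K)/2D$. Hence

$$
g(K,K)=D\,|\dot x|^2 . \tag{2}
$$

An *inclined bound orbit* is a solution that librates between two turning points. Thus $\dot x=0$ at $s=0$ and $s=T$, and nowhere in between. By time reversal, $x(s)$ is even about both points and has period $2T$. The changes of $t$ and $\phi$ over $[0,T]$ are $\tau$ and $\delta$. We leave out the single value $\ell=0$, for which the orbit meets the axis.

Let $n(s)$ be the linearized displacement of a neighboring ray with the same $\ell$, measured normal to the track $x(s)$. We make one assumption.

**(U)** *Neighboring rays peel off to one side. That is, there is a displacement $n_+>0$ with $n_+(s+2T)=e^{2\gamma}n_+(s)$ and $\gamma>0$.*

This defines the Lyapunov exponent per half-orbit. Kerr orbits satisfy (U), with $n_+\propto\sqrt{g_{rr}}\,\delta r$. We will see that $n$ obeys a linear second-order equation, so a positive solution cannot acquire a zero under continuous deformation. Therefore (U) holds for any orbit that is reached from a Kerr orbit through unstable orbits, however large the deformation.

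### B. Geodesic deviation

Jacobi fields orthogonal to $k$ project onto the two-dimensional screen $k^\perp/k$. There they obey

$$
\ddot J=-\mathcal R J,\qquad \operatorname{tr}\mathcal R=R_{\mu\nu}k^\mu k^\nu\equiv\rho ,
$$

where $\mathcal R$ is the symmetric tidal matrix and the derivatives are covariant.

Because $K$ is a Killing vector, its projection $Y$ is a Jacobi field. By Eq. (2), $Y$ vanishes exactly at the turning points. These zeros are simple, since $Y$ solves a linear equation. We can thus write $Y=y\,e$, with $e$ a smooth unit vector and

$$
y^2=g(K,K),\qquad y>0\ \text{ on }(0,T).
$$

The function $y$ is odd about both turning points. Its slopes there are $\dot y(0)=p_0$ and $\dot y(T)=-p_1$. Differentiating $y^2$ twice gives

$$
p_{0,1}=\frac{|\nabla g(K,K)|}{2\sqrt D}\bigg|_{s=0,\,T}.
$$

Let $m$ be the meridional unit normal to the track. It is smooth and even about the turning points, because $\dot x/y$ is smooth, even and nonzero. It is orthogonal to $k$ and $K$, so $(e,m)$ is an orthonormal screen basis. This basis rotates as $\dot e=\Omega m$, $\dot m=-\Omega e$, where

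$$
y\,\Omega=m\cdot\nabla_kK=-\tfrac12\left(\dot t\,\partial_mK_t+\dot\phi\,\partial_mK_\phi\right). \tag{3}
$$

The right-hand side is even, so $\Omega$ is odd. Consequently,

$$
q=-\ddot y/y,\qquad \sigma=2\Omega/y
$$

are smooth and even about both turning points.

The Jacobi equation for $Y$ fixes two components of $\mathcal R$, and the trace fixes the third:

$$
\mathcal R_{ee}=q+\Omega^2,\qquad
\mathcal R_{em}=-\dot\Omega-2\Omega\,\dot y/y,\qquad
\mathcal R_{mm}=\rho-q-\Omega^2 . \tag{4}
$$

Now let $J=v\,e+n\,m$ be any Jacobi field. Its Wronskian with $Y$ is the constant

$$
c=Y\cdot\dot J-\dot Y\cdot J=y\dot v-\dot yv-2y\Omega n . \tag{5}
$$

If $J$ comes from a family of rays with $k_t=-1$, Killing's equation gives $c=K\cdot\nabla_Jk+k\cdot\nabla_JK$. This is the variation of $\ell$ across the family.

The $m$ component of the Jacobi equation is

$$
\ddot n+2\Omega\dot v+\dot\Omega v-\Omega^2n=-\mathcal R_{em}v-\mathcal R_{mm}n .
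$$

Inserting Eqs. (4) and (5), we find

$$
\frac{d}{ds}\frac vy=\frac{c}{y^2}+\sigma n,\qquad
-\ddot n+Qn=c\,\sigma , \tag{6}
$$

where

$$
Q=q-2\Omega^2-\rho . \tag{7}
$$

Neighbors with the same $\ell$ have $c=0$, and so obey the Hill equation $\ddot n=Qn$.

Written as $Q=-\mathcal R_{mm}-3\Omega^2$, this is an instance of Wilking's transverse Jacobi equation [16]. It appears in that form in Ref. [15] for polar separable orbits. The advantage of Eq. (7) is that the Weyl curvature has been eliminated.

## III. Lyapunov Exponents on the Photon Shell

Here we derive an exact expression for $\gamma$, relate $y$ to the observable $\delta$, and combine the two into a bound.

### A. An exact formula

The function $u=\dot n_+/n_+$ has period $2T$ and satisfies $\dot u+u^2=Q$. Its integral over a period is $2\gamma$. Extend any function $w$ on $[0,T]$ evenly to period $2T$. An integration by parts gives

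$$
\mathcal E[w]\equiv\int_0^T(\dot w^2+Qw^2)\,ds=\frac12\int_0^{2T}(\dot w-uw)^2\,ds . \tag{8}
$$

Since $n_+$ is not periodic, $\mathcal E$ is positive definite.

For $w>0$, set $N=\int_0^Tw^{-2}ds$. The Cauchy-Schwarz inequality yields

$$
(2\gamma)^2=\left[\int_0^{2T}\left(u-\frac{\dot w}{w}\right)ds\right]^2\le 2N\cdot2\,\mathcal E[w].
$$

For constant $w$, this is the Riccati estimate familiar from entropy bounds for geodesic flows [17].

Equality requires $w^2(u-\dot w/w)$ to be constant. Take $w^2=n_+(s)\,n_+(-s)$, which is even about both turning points. For this choice, $w^2(u-\dot w/w)$ is half the Wronskian of two solutions, and is therefore constant. We conclude that

$$
\gamma^2=\min_{w>0}\left(\int_0^T\frac{ds}{w^2}\right)\int_0^T\left[\dot w^2+\left(q-2\Omega^2-\rho\right)w^2\right]ds . \tag{9}
$$

This extends the equatorial formula of Ref. [6] to inclined orbits. Every trial function gives a rigorous upper bound, with an error quadratic in the error of $w$. For Kerr, the minimizer is $w^2=\Sigma\equiv r^2+a^2\cos^2\theta$. For a deformed Kerr metric of any spin, the same choice therefore gives $\gamma$ through first order in the deformation, by quadratures along the deformed orbit.

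### B. The azimuthal advance

We first note that the orbit belongs to a smooth family. Launch rays from rest on the curve $V=0$, and impose $\dot x(T)=0$. The Jacobian of these two conditions, with respect to $T$ and the launch point, is proportional to $|\nabla V|\,\dot n(T)$. Here $n$ solves $\ddot n=Qn$ with $n(0)=1$ and $\dot n(0)=0$. The Jacobian is nonzero because $n(T)\dot n(T)=\mathcal E[n]>0$. By the implicit function theorem, the orbit depends smoothly on $\ell$ and on any parameter in the metric.

Let $X_\ell(s)$ be this family of rays, with $t=\phi=0$ at $s=0$. The Jacobi field $Z=\partial_\ell X_\ell=v\,e+n\,m$ has $c=1$. It is orthogonal to $k$, because $Z\cdot k$ is constant and vanishes at $s=0$.

The isometry $\mathcal I:(t,\phi)\mapsto(2\tau-t,\,2\delta-\phi)$ maps $X_\ell(s)$ to $X_\ell(2T-s)$. Differentiating this statement in $\ell$ gives

$$
Z(2T-s)+2T'k=\mathcal I_*Z(s)+2\left(\tau'\partial_t+\delta'\partial_\phi\right).
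$$

Contracting with $k$ shows that $\tau'=\ell\delta'$. The last term is therefore $2\delta'K$.

The isometry preserves $m$ and reverses $K$. Since $y$ is odd about $T$, it also preserves $e$. It follows that $n$ is even about $T$, while $v/y-\delta'$ is odd about $T$. The same argument at $s=0$ shows that $n$ is even there and $v/y$ is odd.

Now integrate the first of Eqs. (6) from $\varepsilon$ to $T-\varepsilon$, and define the finite part

$$
S=\lim_{\varepsilon\to0}\left[\int_\varepsilon^{T-\varepsilon}\frac{ds}{y^2}-\frac{p_0^{-2}+p_1^{-2}}{\varepsilon}\right]. \tag{10}
$$

The poles of $v/y$ cancel the divergence, leaving $\delta'=S+\int_0^T\sigma n\,ds$. Because $\dot n$ vanishes at both ends, the second of Eqs. (6) turns the last integral into $\mathcal E[n]$. Hence

$$
\delta'=S+\mathcal E[n]\;\ge\;S , \tag{11}
$$

with equality exactly when $\Omega\equiv0$.

### C. The null-energy bound

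It remains to control the term $\int qw^2ds$ in Eq. (9). For any smooth complex function $f$, direct differentiation gives

$$
\left|\dot f+\frac{1-\dot yf}{y}\right|^2=|\dot f|^2-q|f|^2+\frac1{y^2}-\frac{d}{ds}\,\frac{\dot y|f|^2-2\operatorname{Re}f}{y}. \tag{12}
$$

Impose $f(0)=1/p_0$ and $f(T)=-1/p_1$. Then $1-\dot yf$ vanishes at both ends, so the left-hand side is bounded. Call its integral over $[0,T]$ $\mathcal D\ge0$.

Near the ends, the quantity being differentiated equals $(|1-\dot yf|^2-1)/(y\dot y)$. Up to $O(\varepsilon)$, it is $-1/(p_0^2\varepsilon)$ at $s=\varepsilon$ and $+1/(p_1^2\varepsilon)$ at $s=T-\varepsilon$. Integrating Eq. (12), we obtain

$$
\int_0^Tq|f|^2\,ds=\int_0^T|\dot f|^2ds+S-\mathcal D . \tag{13}
$$

Let $w$ be the linear function with $w(0)=1/p_0$ and $w(T)=1/p_1$. For this choice,

$$
N=Tp_0p_1\equiv B,\qquad B\int_0^T\dot w^2ds=\frac{(p_0-p_1)^2}{p_0p_1}.
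$$

Take $f=we^{i\varphi}$, with $\varphi(0)=0$ and $\dot\varphi=\pi/(Bw^2)$. Then $\varphi(T)=\pi$, so $f$ has the required end values, and

$$
\int_0^T|\dot f|^2ds=\int_0^T\dot w^2ds+\frac{\pi^2}{B}.
$$

Substituting Eq. (13) into Eq. (9), and using Eq. (11), proves our main result.

**Theorem.** *Every inclined bound orbit that satisfies (U) obeys*

$$
\gamma^2+B\int_0^Tw^2\left(\rho+2\Omega^2\right)ds\;\le\;\pi^2+BS+\frac{2(p_0-p_1)^2}{p_0p_1},
\qquad S\le\delta' , \tag{14}
$$

*where $B=Tp_0p_1$ and $w$ is the linear function above. If an equatorial reflection exchanges the turning points, then $p_0=p_1$ and*

$$
\gamma^2+T\int_0^T\left(\rho+2\Omega^2\right)ds\;\le\;\pi^2+BS\;\le\;\pi^2+B\delta' . \tag{15}
$$

Equation (1) follows at once. In the symmetric case, keeping the discarded terms gives the exact identity

$$
\gamma^2=\pi^2+BS-T\int_0^T(\rho+2\Omega^2)\,ds-B\mathcal D-\frac T2\int_0^{2T}\left(u-\frac\gamma T\right)^2ds . \tag{16}
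$$

**Corollary.** *Suppose the orbit is equatorially symmetric and $\int_0^T\rho\,ds\ge0$. If $S\le0$, and in particular if $\delta'\le0$, then $\gamma\le\pi$. Equality holds exactly when $\mathcal R$ has the constant form $\operatorname{diag}(\omega^2,-\omega^2)$ in a parallel frame, as on the Schwarzschild photon sphere.*

To see the equality statement, note that $\gamma=\pi$ forces every correction in Eq. (16) to vanish. The imaginary part of the condition $\mathcal D=0$ gives $y\propto\sin(\pi s/T)$, so $q$ is constant. Constancy of $u$ makes $Q$ constant. With $\Omega=0$, Eq. (7) then makes $\rho$ constant, hence zero, and Eq. (4) gives the stated matrix. Conversely, that matrix gives $T=\pi/\omega$ and $\gamma=\omega T=\pi$.

In general relativity, $\rho=8\pi T_{\mu\nu}k^\mu k^\nu$. A measurement of $\gamma>\pi$ together with $\delta'\le0$ would thus exclude every circular, equatorially symmetric solution that obeys the NEC and (U). This test needs neither the mass nor the spin.

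### D. Sharpness

Consider a spherically symmetric spacetime with critical impact parameter $b$. There $y$ is a sinusoid, $u$ is constant, and $\Omega=S=\delta'=0$. Equation (15) is then an equality, $\gamma^2=\pi^2-T^2\rho$, which is the relation of Ref. [11]. One also finds

$$
B=\pi b\sin^2\iota,\qquad \cos\iota\equiv\ell/b .
$$

Now deform such a metric smoothly by an amount $\epsilon$, keeping equatorial symmetry. The terms $\Omega^2$, $\mathcal D$, $(u-\gamma/T)^2$ and $\mathcal E[n]$ are all quadratic in quantities of order $\epsilon$. Therefore,

$$
\gamma^2=\pi^2-T\int_0^T\rho\,ds+\pi b\sin^2\iota\;\delta'+O(\epsilon^2). \tag{17}
$$

The bound (1) is thus saturated to first order by every such deformation. Section IV B shows that $\delta'$ takes both signs, so the coefficient of $\delta'$ cannot be improved.

On an equatorial light ring, $\mathcal R=\operatorname{diag}(\omega^2,-\lambda^2)$ is constant. The formula of Ref. [6] is $\gamma=\pi\lambda/\omega$, and taking the trace gives the known identity [12–14]

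$$
\gamma^2=\pi^2\left(1-\rho/\omega^2\right). \tag{18}
$$

This is the zero-amplitude limit of Eq. (16), with $T=\pi/\omega$.

## IV. The Bound in General Relativity

We now show that Kerr satisfies the condition $S\le0$, and that the Corollary fails if no side condition is imposed.

### A. Kerr black holes

Let $z=\cos\theta$ and $\Delta=r^2-2Mr+a^2$, and let $\eta>0$ be the Carter constant. A bound orbit has constant $r$, and [2]

$$
\Sigma^2\dot z^2=(z_0^2-z^2)(A+a^2z^2),\qquad Az_0^2=\eta,\qquad A-a^2z_0^2=\eta+\ell^2-a^2 .
$$

Its radius is a double root of

$$
V_r=r^4+(a^2-\eta-\ell^2)r^2+2M\left[\eta+(\ell-a)^2\right]r-a^2\eta .
$$

The condition $r\,\partial_rV_r-V_r=0$ gives

$$
A=3r^2+a^2\eta/r^2+a^2z_0^2\;\ge\;3r^2 . \tag{19}
$$

By Eq. (2), $y^2=\Delta\Sigma\dot z^2$. Substitute $z=z_0\sin\psi$ in Eq. (10). The finite part is unchanged, because the distance in $\psi$ from a turning point is an odd function of the affine distance. Since the finite part of $\int\sec^2\psi\,d\psi$ is zero,

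$$
S=\frac1{z_0^2\Delta}\int_{-\pi/2}^{\pi/2}\frac{F(z)-F(z_0)}{\cos^2\psi}\,d\psi,
\qquad F=\frac{\Sigma^2}{(A+a^2z^2)^{3/2}} . \tag{20}
$$

For $a\neq0$, the function $F$ increases with $z^2$ whenever $4A+a^2z^2>3r^2$. Equation (19) guarantees this. Hence $S<0$ on every inclined orbit of every rotating Kerr black hole.

As a check, expand in $\chi=a/M$. Equation (20) gives $BS=-\pi^2\chi^2z_0^2/6$. Equation (3) gives $|\Omega|=\chi y/(9\sqrt3M^2)$, so that $2T\int\Omega^2ds=\pi^2\chi^2z_0^2/9$. The first bound in Eq. (15) is then $\gamma^2\le\pi^2(1-5\chi^2z_0^2/18)$ to this order. The exact exponent [1,2] is

$$
\gamma=\sqrt{3r^2-\frac{a^2\eta}{r^2}}\int_{-\pi/2}^{\pi/2}\frac{d\psi}{\sqrt{A+a^2z^2}},
$$

which gives $\gamma^2=\pi^2(1-5\chi^2z_0^2/18)+O(\chi^3)$. Kerr therefore saturates the bound through second order in spin.

At the same order, Eq. (11) gives $B\delta'=5\pi^2\chi^2z_0^2/18>0$. Slowly rotating Kerr thus satisfies the criterion on $S$, but not the more restrictive one on $\delta'$.

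### B. A vacuum black hole with $\gamma>\pi$

Set $M=1$ and $f_0=1-2/r$. A black hole in an external quadrupolar field is described by the exact local vacuum solution [18]

$$
g=-e^{2U}f_0\,dt^2+e^{2\Gamma-2U}\left(\frac{dr^2}{f_0}+r^2d\theta^2\right)+e^{-2U}r^2\sin^2\theta\,d\phi^2 ,
$$

$$
U=\epsilon\left[(r-1)^2\cos^2\theta-\tfrac12r(r-2)\sin^2\theta\right],\qquad
\Gamma=-2\epsilon(r-1)\sin^2\theta+O(\epsilon^2).
$$

A distant equatorial ring of matter produces $\epsilon>0$. Distant masses on the axis produce $\epsilon<0$.

To find $\delta'$, we use the abbreviated action $W=\int_0^T|\dot x|^2ds=\tau-\ell\delta$. Since $\tau'=\ell\delta'$, we have $W'=-\delta$. By Maupertuis' principle, a metric perturbation $g^{(1)}$ changes $W$ at fixed $\ell$ by $\frac12\int g^{(1)}(k,k)\,ds$, evaluated on the unperturbed orbit.

That orbit has $r=3$, $T=\sqrt3\pi$, $b=3\sqrt3$ and $z=\sin\iota\,\cos(s/\sqrt3)$. On it,

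$$
g^{(1)}(k,k)=-12U+2\Gamma r^2\dot\theta^2=-6\epsilon(11z^2-3)-72\epsilon\dot z^2 ,
$$

whose average is $\epsilon(18-45\sin^2\iota)$. Using $\sin^2\iota=1-\ell^2/b^2$, we find $\delta'=-W''=-15\pi\epsilon/b$. Equation (17) then gives

$$
\gamma=\pi\left(1-\tfrac{15}2\,\epsilon\sin^2\iota\right)+O(\epsilon^2). \tag{21}
$$

At any fixed inclination, a small negative $\epsilon$ makes $\gamma>\pi$, although the Ricci tensor vanishes. Off the equator, an exponent above $\pi$ is therefore not, by itself, evidence against general relativity or the NEC.

## V. Lyapunov Exponents in Modified Gravity

Here we apply these relations to the two theories studied in Ref. [6]. On the light rings, the corrected metric turns out to be unnecessary.

### A. Light rings at arbitrary spin

We take the Lagrangian

$$
\mathcal L=\kappa R-\tfrac12(\nabla\vartheta)^2+\alpha\,\vartheta\,\mathcal P,\qquad
\kappa=\frac1{16\pi},\qquad \zeta=\frac{\alpha^2}{\kappa M^4}.
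$$

Here $\mathcal P$ is the Gauss-Bonnet invariant for sGB, and $R_{\mu\nu\alpha\beta}\,{}^*\!R^{\mu\nu\alpha\beta}$ for dCS. The dCS parameter of Ref. [20] equals $16\zeta$. We work to first order in $\zeta$, about the circular, equatorially symmetric solutions of Refs. [19–22].

The scalar is the regular, decaying solution of $\Box\vartheta=-\alpha\mathcal P$ on Kerr. With $\Psi=M/(r-ia\cos\theta)^3$, the source is $\mathcal P=48\operatorname{Re}\Psi^2$ for sGB. For dCS it is $\mathcal P=48\operatorname{Im}\Psi^2$, which fixes the orientation. Contracting the metric equations with $k$ gives

$$
\kappa\rho=\tfrac12\dot\vartheta^2-4\alpha\,C_{\mu\alpha\nu\beta}\,k^\mu k^\nu\nabla^\alpha\nabla^\beta\vartheta , \tag{22}
$$

where $C$ is the Kerr Riemann tensor for sGB and its dual for dCS.

On the equator, the Riemann tensor in Carter's frame has the Schwarzschild form. A light ring has $k=\nu(e_{\hat t}\pm e_{\hat\phi})$ in this frame, so

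$$
R_{\mu\alpha\nu\beta}k^\mu k^\nu=\omega^2\left(e_{\hat\theta}e_{\hat\theta}-e_{\hat r}e_{\hat r}\right)_{\alpha\beta}+\frac M{r^3}k_\alpha k_\beta,
\qquad \omega^2=\frac{3M\nu^2}{r^3}.
$$

The corresponding contraction of the dual has only an $\hat r\hat\theta$ component, equal to $\pm\omega^2$. This sign cannot change with the spin, and we verify it below.

Since $\dot\vartheta=\ddot\vartheta=0$ on the ring, the first term of Eq. (22) and the $k_\alpha k_\beta$ term drop out. The factor $\omega^2$ then cancels in Eq. (18), leaving

$$
\frac{\gamma_{\rm sGB}^2}{\pi^2}=1-\frac{4\alpha}{\kappa r^2}\left[\Delta\,\partial_r^2\vartheta+\left(r-M-\frac{2\Delta}r\right)\partial_r\vartheta-\partial_\theta^2\vartheta\right], \tag{23}
$$

$$
\frac{\gamma_{\rm dCS}^2}{\pi^2}=1\pm\frac{8\alpha}\kappa\,\frac{\sqrt\Delta}r\,\partial_r\!\left(\frac{\partial_\theta\vartheta}r\right). \tag{24}
$$

Both are evaluated on the Kerr light ring, with the upper sign for prograde motion. They hold for every subextremal spin, with no spin expansion.

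### B. Slow rotation

Set $M=1$. Through first order in spin, the light rings lie at $r=3\mp2\chi/\sqrt3$, and the scalar fields are [19,20]

$$
\vartheta_{\rm sGB}=2\alpha\left(\frac1r+\frac1{r^2}+\frac4{3r^3}\right),\qquad
\vartheta_{\rm dCS}=\frac52\alpha\chi\,\frac{\cos\theta}{r^2}\left(1+\frac2r+\frac{18}{5r^2}\right).
$$

In Eq. (23), the bracket divided by $r^2$ equals $104\alpha/729$ at $r=3$, with radial slope $-10\alpha/243$. In Eq. (24), the factor multiplying $8\alpha/\kappa$ equals $115\sqrt3\,\alpha\chi/1458$.

At this order, the spin enters the Hamiltonian only as $\chi\ell$ times a function of $r$. Hence $\gamma$ is an affine function of $\ell$, and the two light rings determine it on the whole shell:

$$
\frac{\gamma_{\rm sGB}}\pi=1-\frac{208}{729}\zeta-\frac{40\sqrt3}{729}\zeta\chi\cos\iota,\qquad
\frac{\gamma_{\rm dCS}}\pi=1+\frac{230\sqrt3}{729}\zeta\chi\cos\iota . \tag{25}
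$$

These values can be checked against the known metrics. For a perturbation $g_{t\phi}=-\varpi(r)\,r^2\sin^2\theta$ of Schwarzschild, the radial potential gives

$$
\gamma^2/\pi^2=1-\ell\left(4\partial_r\varpi+3\partial_r^2\varpi\right)\big|_{r=3}.
$$

The dCS correction is $\varpi=-10\zeta\chi\,r^{-6}\left(1+\frac{12}{7r}+\frac{27}{10r^2}\right)$ [20]. It gives $\gamma^2/\pi^2=1+460\,\zeta\chi\ell/2187$, which reproduces Eq. (25) and confirms the sign in Eq. (24). The sGB coefficients likewise agree with the metrics of Refs. [19,21].

The prograde dCS light ring thus has $\gamma>\pi$. By Eq. (18), no matter obeying the NEC can mimic this in general relativity, whatever the spin.

### C. The extremal limit

Equations (23) and (24) also reach spins at which truncated series fail. Appendix A evaluates their $O(\zeta)$ coefficients on the prograde ring as $\chi\to1$. The result is

$$
\frac{\gamma_{\rm sGB}}\pi\to1-16\left(5+\sqrt3\right)\zeta,\qquad
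\frac{\gamma_{\rm dCS}}\pi\to1 . \tag{26}
$$

The sGB shift is about 380 times its nonrotating value. The dCS shift vanishes at both ends of the spin range. On this ring, the growth with spin reported in Ref. [6] therefore cannot continue to extremality.

The order of limits matters: we expand in $\zeta$ first. At fixed $\zeta$, the effective theory can break down very close to extremality [23].

## VI. Conclusions

We have obtained an exact formula for the Lyapunov exponent of inclined photon orbits without separability, Eq. (9), and a sharp nonperturbative bound, Eq. (14). The bound extends the null-energy constraint $\gamma\le\pi$ from photon spheres and light rings to inclined orbits. It also identifies the term that must be added, the slope of the azimuthal advance. A vacuum example shows that this term cannot be dropped. For sGB and dCS black holes, the light-ring exponents follow from the scalar field at any spin.

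Three limitations remain. First, we assumed circularity and the instability condition (U). Second, the factor $B$ is known in terms of observables only near spherical symmetry. When $\delta'>0$, as for slowly rotating Kerr, the bound therefore needs some information about the metric. Third, for inclined sGB and dCS orbits beyond linear order in spin, we have reduced $\gamma$ to quadratures but have not evaluated them. That evaluation, and an extension to noncircular spacetimes, are natural next steps.

## Appendix A: The Scalar Field near Extremality

Set $M=1$, $d=\sqrt{1-a^2}$ and $\xi=(r-1)/d$. The horizon $r_+$ is at $\xi=1$, and the prograde light ring tends to $\xi=2/\sqrt3$ as $d\to0$. The scalar equation is

$$
\partial_\xi\left[(\xi^2-1)\partial_\xi\vartheta\right]+\partial_z\left[(1-z^2)\partial_z\vartheta\right]=G\equiv-\alpha\Sigma\mathcal P .
$$

Expand $\vartheta$ and $G$ in Legendre polynomials $P_j(z)$. For $j\ge1$, write $\vartheta_j=-G_j(r_+)/[j(j+1)]+\beta_j$. Then

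$$
L_j\beta_j\equiv\partial_\xi\left[(\xi^2-1)\partial_\xi\beta_j\right]-j(j+1)\beta_j=G_j(r)-G_j(r_+).
$$

The source $G$ and all its derivatives are bounded for $r\ge1$, uniformly in $a\le1$. The right-hand side is therefore at most $C_j\min(\xi d,1)\le C_j\sqrt{\xi d}$ in magnitude. The constants $C_j$ are independent of $a$ and decay faster than any power of $j$.

Direct differentiation gives $L_j\sqrt\xi\le-\sqrt\xi$ for $\xi\ge1$. The functions $C_j\sqrt{\xi d}\pm\beta_j$ thus have nonpositive image under $L_j$, and they grow at infinity. A negative minimum, either in the interior or at $\xi=1$, would make that image positive. Hence $|\beta_j|\le C_j\sqrt{\xi d}$. Integrating the equation from the horizon gives corresponding bounds on the derivatives near the light ring.

It follows that the $j\ge1$ part of $\vartheta$ becomes independent of $\xi$ as $d\to0$. For $j=0$, regularity at the horizon gives

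$$
\partial_\xi\vartheta_0\to\frac{G_0(r_+)}{\xi+1}.
$$

In dCS gravity, only odd $j$ occur. The derivative term in Eq. (24) is

$$
\sqrt{\xi^2-1}\left(\frac{\partial_\xi\partial_\theta\vartheta}{r^2}-\frac{d\;\partial_\theta\vartheta}{r^3}\right),
$$

which tends to zero.

In sGB gravity, the limiting source on the horizon is

$$
G=-48\alpha\operatorname{Re}\frac{1+iz}{(1-iz)^5}.
$$

It equals $-48\alpha$ on the equator, and its angular average is $G_0=4\alpha$. The nonzero average produces the known logarithm in the extremal scalar [23]. On the equator, we then have

$$
\partial_\theta^2\vartheta\to G-G_0=-52\alpha,\qquad
\Delta\partial_r^2\vartheta+(r-1)\partial_r\vartheta\to\frac{4\alpha}{\xi+1},\qquad
\Delta\partial_r\vartheta\to0 .
$$

At $\xi=2/\sqrt3$, the bracket in Eq. (23) tends to $4\alpha(2\sqrt3-3)+52\alpha=8(5+\sqrt3)\alpha$. This gives Eq. (26).
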